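\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Two Preemptions per Job Suffice\\ to Meet Release Dates and Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many preemptions are needed to schedule $n$ jobs with release dates and deadlines on $m$ machines. For identical machines the known bound is $O(mn)$. Baptiste, Brucker, Chrobak, D\"urr, Kravchenko and Sourd asked, in a special case, whether it can be replaced by $O(n)$. We show that every feasible instance has a schedule with at most $2n$ preemptions, that such a schedule can be found in polynomial time, and that the constant $2$ cannot be lowered. The bound persists under precedence constraints and for every objective that is nondecreasing in the completion times. For unrelated machines of $k$ types the bound is $(3k-1)n$, which is optimal up to a constant factor. In particular, $O(mn)$ preemptions suffice on arbitrary unrelated machines, where the classical construction gives $O(m^2n)$.

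We also obtain two results on real-time tasks at full utilization. Periodic tasks can be scheduled with $2+\varepsilon$ preemptions per job on average, improving on $O(\log m)$. Sporadic tasks, whose arrivals are not known in advance, can be scheduled online with $O(\log m)$ preemptions per job on average.
\end{abstract}

\section{Introduction}

We study how often a scheduler has to interrupt jobs in order to meet their deadlines. There are $m$ machines and $n$ jobs, each with an amount of work and a time window. A job may be stopped and resumed later, on the same machine or another one, but it may not run on two machines at once.

Deciding whether all jobs can be completed is a flow problem for identical machines \citep{horn} and a linear program in general \citep{ll}. Both formulations cut time at the release dates and deadlines, and the resulting schedules may reshuffle every machine in each of the up to $2n-1$ intervals. This gives $O(mn)$ preemptions on identical machines and $O(m^2n)$ on unrelated machines. \citet{bcds} and \citet{bbcdks} proved an $O(mn)$ bound for minimizing the mean flow time of equal-length jobs with release dates on identical machines. They left open whether that bound is tight or whether $O(n)$ preemptions suffice, independently of $m$.

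We answer this question without any restriction on the job lengths. On identical machines $2n$ preemptions always suffice, and some instances need $2n-4\sqrt n$. The upper bound covers release dates, deadlines, precedence constraints and every objective that is nondecreasing in the completion times.

More generally, the number of preemptions is governed by the number of machine \emph{types}. With $k$ types and arbitrary job-dependent speeds, $(3k-1)n$ preemptions suffice and $(2k-1)(n-k)$ can be necessary. The worst case on $m$ unrelated machines is therefore $\Theta(mn)$ when $n\ge 2m$.

We then turn to real-time tasks that may use the full capacity of $m$ identical machines. For periodic tasks we obtain $2+\varepsilon$ preemptions per job on average. For jobs that are revealed only at their release dates, we give an online algorithm with $O(\log m)$ preemptions per job on average. It meets every deadline provided that the total density of the current jobs never exceeds $m$. This includes sporadic tasks with implicit deadlines.

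The method comes from information design. \citet[Proposition~3]{cs} bound the number of pieces into which an optimal signal cuts an interval of states. Their problem has a large family of feasibility constraints and a few side constraints. They pass to a solution at which a maximal set of feasibility constraints binds, show that the other feasibility constraints can then be ignored, and count the side constraints at an extreme point. We apply this argument to the time axis. Our variables are the times at which jobs trade places, and our large family of constraints keeps the moves of each job in order. At a schedule with the fewest moves, none of these constraints can bind. This leaves three constraints per job, whatever the number of machines. The online algorithm uses a second device from the same paper: it redesigns one part of the solution while the contribution of the other parts is held fixed.

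\paragraph{Literature Review}
Without time windows, the minimum makespan can be attained with a number of preemptions that depends on $m$ alone. This goes back to \citet{mcnaughton} for identical machines, \citet{gs78} for uniform machines and \citet{ll} for unrelated machines. With windows, \citet{sahni} obtains a linear bound on identical machines when all jobs are released together. On uniform machines, \citet{sahnicho} give an $O(mn)$ bound for a common release date and an example of the same order, and \citet{martel} treats general windows. Our lower bound for $k$ types is an example of that kind. We know of no earlier linear bound for identical machines with general windows. A complementary line of work removes all migrations by adding machines \citep{kp,mz}. We keep the machines fixed.

Counting the positive variables of a basic solution is a classical tool in scheduling, used already by \citet{ll}. There the variables are the amounts of processing in fixed intervals. A basic solution then has few partial assignments, but a job can still alternate between intervals that it fills and intervals that it skips. Using the switching times as variables avoids this.

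In real-time scheduling, algorithms that meet all deadlines at full utilization start with \citet{pfair}. For periodic tasks, the RUN algorithm of \citet{run} makes $O(\log m)$ preemptions per job on average, which is the best bound we know of. Sporadic tasks are handled by the algorithms of \citet{dpfair}, \citet{uedf} and \citet{qps}. We know of no bound for sporadic tasks that is sublinear in $m$. Our online algorithm borrows three ideas. It reserves capacity for future arrivals, as in \citet{uedf}. It merges groups of jobs like a binary counter, as in \citet{bs}. It also uses a pairwise exchange argument of the kind found in \citet{kp} and \citet{bbcdks}.

\section{Model}

\paragraph{Jobs and Machines}
Job $j\in\{1,\dots,n\}$ has a window $[r_j,d_j)$ and an amount of work $p_j>0$. There are $m_i$ machines of type $i\in\{1,\dots,k\}$, and $m=\sum_i m_i$. A machine of type $i$ processes job $j$ at speed $s_{ij}\ge0$. We use the state $0$ for a job that is not running and set $s_{0j}=0$. Identical machines are the case $k=1$, $s_{1j}=1$. Arbitrary unrelated machines are the case $k=m$.

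\paragraph{Schedules}
A \emph{schedule} gives each job a right-continuous step function $x_j:\RR\to\{0,\dots,k\}$ with finitely many jumps, such that
\[
x_j(t)=0\ \text{ for } t\notin[r_j,d_j),\qquad
\int s_{x_j(t),j}\,dt=p_j,\qquad
|\{j: x_j(t)=i\}|\le m_i
\]
for all jobs $j$, times $t$ and types $i\ge1$. An instance is \emph{feasible} if it has a schedule.

We use the following known fact. For rational data one can decide feasibility in polynomial time and, if the instance is feasible, construct a schedule with polynomially many jumps. A linear program fixes how long each job spends on each machine between consecutive release dates and deadlines \citep{ll}, and the open shop algorithm of \citet{gs76} realizes these amounts.

\paragraph{Pieces and Preemptions}
A \emph{piece} of job $j$ is a maximal interval on which $x_j$ is constant and nonzero. At most $m_i$ pieces of type $i$ overlap at any time. Scanning them from left to right, we can therefore place each piece on a single machine of its type. The number of \emph{preemptions} is the number of pieces minus $n$. Every interruption and every change of machine is thus counted.

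\subsection{A Motivating Example}\label{se:example}

Take $m$ identical machines and an integer $b\ge1$. Divide $[0,4b+1)$ into \emph{blocks} $[4\ell-3,4\ell)$ for $\ell=1,\dots,b$ and the $b+1$ unit gaps around them. There are three kinds of jobs.
\begin{itemize}
\item There are $m$ \emph{outer} jobs with window $[0,4b+1)$ and work $b+1$.
\item Each block has $m$ \emph{inner} jobs, whose window is the block and whose work is $3-1/m$.
\item Each block has one \emph{urgent} job, whose window is the middle unit of the block and whose work is $1$.
\end{itemize}
The instance is feasible. Run the outer jobs in the gaps, and let the inner jobs take turns yielding a machine to the urgent job for $1/m$ units of time each.

Little else is possible. The jobs of a block have total work $3m$ and so fill it. Each outer job must therefore run in all gaps and in no block, and is preempted $b$ times. In the first and last unit of a block only its $m$ inner jobs can fill the machines, so all of them run in both units. Their work is less than $3$, so each is preempted in between. Every schedule thus has at least $2mb$ preemptions, and there are $n=m+(m+1)b$ jobs.

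Each inner job is responsible for three events. It displaces an outer job at its release date, it yields its machine for a while so that its work comes out right, and it hands a machine back at its deadline. We will show that three events per job are always enough.

\section{Analysis}

The argument has three parts. We first group the moves of a schedule into small units called exchanges. We then show that exchanges can be shifted in time independently, subject to linear constraints. Finally we count the constraints at an extreme point. Proofs are in the Appendix.

\subsection{Exchanges}

It is convenient to keep every machine occupied. For each type $i\ge1$ we add $m_i$ \emph{fillers}. A filler of type $i$ is always in state $0$ or $i$, and is in state $i$ for all sufficiently early and late times. It has no window and no work. Jobs and fillers together are called \emph{objects}. A \emph{filled schedule} is a schedule together with right-continuous step functions for the fillers, such that exactly $m_i$ objects are in state $i\ge1$ at all times. Every schedule can be filled.

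A \emph{transition} is a jump of one object. We view it as an arc from the old state to the new state.

\begin{definition}[Exchange]
An exchange is a set of simultaneous transitions whose arcs form a simple directed cycle on the states $\{0,\dots,k\}$.
\end{definition}

On identical machines an exchange consists of one object leaving a machine and another one taking its place. In general an exchange enters each type at most once, so it starts at most $k$ pieces.

\begin{lemma}\label{lem:exchanges}
The transitions of a filled schedule can be partitioned into exchanges. If some exchange involves only fillers, then the fillers can be rearranged so that the number of transitions falls.
\end{lemma}

\subsection{Shifting the Exchanges}

Fix a filled schedule and a partition $\EE$ of its transitions into exchanges. We give each exchange $e$ a new time $\tau_e$. Suppose that an object passes through the states $i_0,i_1,\dots,i_q$ and that its transitions belong to the exchanges $e_1,\dots,e_q$, in this order. We require
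\begin{equation}\label{eq:order}\tag{Order}
\tau_{e_1}\le\tau_{e_2}\le\dots\le\tau_{e_q}.
\end{equation}
If the object is a job $j$, we also require
\begin{gather}
r_j\le\tau_{e_1},\qquad \tau_{e_q}\le d_j, \label{eq:window}\tag{Window}\\
\sum_{h=1}^q (s_{i_{h-1},j}-s_{i_h,j})\,\tau_{e_h}=p_j. \label{eq:work}\tag{Work}
\end{gather}
Let $P\subseteq\RR^{\EE}$ be the set of vectors $\tau$ that satisfy these constraints for all objects. It contains the original times.

\begin{lemma}\label{lem:shift}
Every $\tau\in P$ defines a filled schedule. If one of the inequalities in \eqref{eq:order} binds at $\tau$, then this schedule has fewer transitions than the original one. Otherwise it has the same transitions, grouped into the same exchanges, at the times $\tau$.
\end{lemma}

The capacities $m_i$ do not appear in the description of $P$. Each exchange leaves the number of objects in every state unchanged, so exchanges with no object in common may pass each other freely.

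\subsection{Schedules with Few Preemptions}

Consider a filled schedule with the fewest transitions. By Lemma~\ref{lem:shift}, no inequality in \eqref{eq:order} binds anywhere on its polytope $P$. A vertex of $P$ must then be determined by the $2n$ window constraints and the $n$ work constraints. This bounds the number of variables.

\begin{proposition}\label{prop:exchanges}
Every feasible instance has a filled schedule whose transitions can be partitioned into at most $3n$ exchanges. For rational data it can be computed in polynomial time. For identical machines and integer data, all transitions can be placed at integer times.
\end{proposition}

Each exchange starts at most $k$ pieces, so the main result follows.

\begin{theorem}\label{thm:main}
Every feasible instance with $n$ jobs and $k$ machine types has a schedule with at most $(3k-1)n$ preemptions. In particular, $2n$ preemptions suffice on identical machines. For rational data such a schedule can be computed in polynomial time.
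\end{theorem}

Given any schedule, we may take the window of each job to run from its start time to its completion time. The schedule of Theorem~\ref{thm:main} for these windows starts no job earlier and completes no job later. This gives the following.

\begin{corollary}\label{cor:objective}
Consider a preemptive scheduling problem on $k$ machine types with release dates, deadlines and precedence constraints, and minimize an objective that is nondecreasing in the completion times. Every feasible schedule can be replaced by one that is at least as good and has at most $(3k-1)n$ preemptions.
\end{corollary}

For the problem of \citet{bbcdks}, an optimal schedule can be computed with their linear program. Corollary~\ref{cor:objective} turns it into an optimal schedule with at most $2n$ preemptions, which answers their question.

\subsection{Tightness}

The constant for identical machines and the dependence on $k$ are both best possible.

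\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(i)] For every $m$ there are feasible instances on $m$ identical machines, with $n$ arbitrarily large, that need $\frac{2m}{m+1}(n-m)$ preemptions. For infinitely many $n$, some instance on identical machines needs at least $2n-4\sqrt n$ preemptions.
\item[(ii)] For all $n>k\ge1$ there is a feasible instance with $k$ machines that needs $(2k-1)(n-k)$ preemptions. Its speeds do not depend on the job.
\end{enumerate}
\end{proposition}

Part (i) is the example of Section~\ref{se:example}. In part (ii) each short job claims the fastest machine and pushes every long job down by one machine.

\section{Real-Time Tasks: Periodic vs.\ Sporadic Arrivals}

In this section the machines are identical. The \emph{density} of job $j$ is $u_j=p_j/(d_j-r_j)$. We assume that
\begin{equation}\label{eq:density}\tag{Density}
u_j\le1\ \text{ for all } j,\qquad \sum_{j:\ r_j\le t<d_j}u_j\le m\ \text{ for all } t.
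\end{equation}
A \emph{sporadic task} with period $T$ and execution time $e\le T$ releases jobs at least $T$ time units apart. Each job has work $e$ and is due $T$ time units after its release. The task is \emph{periodic} if its releases are exactly $T$ apart. A set of tasks whose utilizations $e/T$ sum to at most $m$ satisfies \eqref{eq:density}.

Under \eqref{eq:density}, all deadlines would be met if each job could be processed continuously at rate $u_j$. The next lemma converts such rates into a schedule.

\begin{lemma}\label{lem:rates}
Let $q\ge0$ be an integer and $\varphi\in[0,1)$. Let $\rho_1,\dots,\rho_g\in[0,1]$ have sum at most $q+\varphi$. In any time interval, $g$ jobs can be processed at the average rates $\rho_1,\dots,\rho_g$ on $q$ machines of speed $1$ and one machine of speed $\varphi$.
\end{lemma}

\subsection{Periodic Tasks}

When releases are predictable, we can apply Theorem~\ref{thm:main} to one stretch of time after another.

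\begin{proposition}\label{prop:periodic}
Consider $N$ periodic tasks with total utilization at most $m$, and let $q\ge1$ be an integer. Time can be divided into frames with between $qN$ and $(q+1)N$ releases each, so that the following holds. There is a schedule that meets all deadlines and, up to the end of any frame, makes at most $2+3/q$ preemptions per released job. For rational data each frame is computed in time polynomial in $qN$ and the encoding length of its data.
\end{proposition}

\subsection{Unknown Arrivals}

An \emph{online} algorithm learns of job $j$, including $p_j$ and $d_j$, only at time $r_j$.

\begin{theorem}\label{thm:online}
There is a deterministic online algorithm that, on every sequence of $n$ jobs satisfying \eqref{eq:density}, meets all deadlines and makes $O(n\log(2m))$ preemptions.
\end{theorem}

The difficulty is that a future job may claim all unused density at any moment. The algorithm therefore plans with fractional rates whose sum never exceeds the total density of the jobs it has seen. It arranges that at most one rate is fractional at the current time, so that this rate can simply be rounded up.

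\paragraph{Groups and Plans}
A \emph{fragment} is a portion of the work of a job together with a window in which to do it. The fragments of a job have disjoint windows inside the window of the job. A \emph{box} is a function $c\,\ind_I$, where $I$ is a bounded interval $[a,b)$ and $|c|\le1$. A \emph{group} consists of finitely many fragments and boxes. Its \emph{size} is their total number, and its \emph{budget} is the sum of its boxes.

\begin{definition}[Plan]
A plan for a group gives each fragment $f$ a right-continuous step function $\rho_f$ with values in $[0,1]$, which vanishes outside the window of $f$ and integrates to its work. The sum of these rates may not exceed the budget at any time. A segment is a maximal interval on which one rate is positive and constant. It is fractional if that rate is less than $1$. A plan is tidy if no two fractional segments overlap.
\end{definition}

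The budget decouples a group from the rest of the system. We may replace the plan of one group without looking at any other group. Proposition~\ref{prop:exchanges} supplies a good replacement.

\begin{lemma}\label{lem:tidy}
A group of size $s$ that has a plan has a tidy plan with $O(s)$ segments.
\end{lemma}

To \emph{tidy} a group is to replace its plan by one given by Lemma~\ref{lem:tidy}.

The number of outstanding jobs can be much larger than $m$. The next lemma shows that few of them matter in the near future. Put
\[
K=m(m+1),\qquad L=\lceil\log_2K\rceil ,
\]
and let $U(t)$ be the total density at time $t$ of the jobs released so far.

\begin{lemma}\label{lem:horizon}
Suppose that at time $t_0$ the outstanding work, taken as one fragment with window $[t_0,d_j)$ for each job $j$, has a plan with budget $U$. Then there are a horizon $H\in(t_0,\infty]$ and another such plan with the following properties.
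\begin{enumerate}
\item[(i)] The work planned before $H$, with its windows cut off at $H$, forms a group with budget $U\ind_{[t_0,H)}$ and size at most $\min\{5K,2n\}$.
\item[(ii)] If $H<\infty$, then the number of outstanding jobs with no work planned after $H$, plus the number of released jobs with deadline in $(t_0,H]$, is at least $K$.
\end{enumerate}
\end{lemma}

\paragraph{The Algorithm}
The algorithm keeps all outstanding work in groups that have plans and whose budgets sum to $U$. There is one \emph{foreground} group, several \emph{background} groups and one \emph{dormant} group. As time passes, the past part of every window, box and plan is discarded, the work of each fragment is reduced by its planned amount, and empty fragments and boxes are dropped.

Time is divided into \emph{epochs}. Within an epoch the arrivals are counted off in \emph{batches} of $L$. Simultaneous events are handled one after another.

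\begin{enumerate}
\item \emph{Start of an epoch.} Reunite the fragments of each job and apply Lemma~\ref{lem:horizon}. The part before $H$ is tidied and becomes the only background group, called the \emph{base}. The part after $H$ becomes the dormant group. The foreground is empty. Make a transfer. The epoch ends at time $H$ or when its $2^L$-th batch is complete, whichever comes first.

\item \emph{Arrival of job $j$.} Add the job and the box $u_j\ind_{[r_j,d_j)}$ to the foreground, at rate $u_j$. Tidy the foreground.

\item \emph{End of a batch, if the epoch continues.} The foreground becomes a background group of rank $0$, and a new empty foreground is opened. While two groups have the same rank $i$, replace them by their union, which has rank $i+1$. The base has no rank. Tidy the one new group that results, and make a transfer.

\item \emph{Transfer.} Take all fractional background segments that contain the current time, and the next $L$ in order of starting time, or all that remain if there are fewer. Move each of them to the foreground as follows. If the segment belongs to fragment $f$ and has interval $I$ and rate $c$, cut $I$ out of the window of $f$. This leaves at most two fragments, each with the work planned for it. Add the box $-c\ind_I$ to the group of $f$. Add a fragment with window $I$ and work $c|I|$, and the box $c\ind_I$, to the foreground. After these moves, tidy the foreground. A further transfer is made whenever a fractional background segment begins.
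\end{enumerate}

At each moment the algorithm runs every unfinished job whose planned rate is positive. A running job keeps its machine.

The count behind Theorem~\ref{thm:online} is as follows. Each arrival takes part in at most $L$ merges, at constant amortized cost each. The foreground always has size $O(L)$ and is tidied $O(1)$ times per arrival on average. Both contributions are $O(\log(2m))$ per job.

\section{Discussion and Conclusion}

We close with one extension and the questions that remain.

\paragraph{Further Side Constraints}
The total time that job $j$ spends on type $i$ is a linear function of $\tau$. We can therefore add to $P$ any $z$ linear equations in these totals, for example to hold fixed the energy used or the load on each type. The proof of Proposition~\ref{prop:exchanges} then gives at most $3n+z$ exchanges, and hence at most $k(3n+z)$ pieces.

\paragraph{Exact Constants}
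The constant $2$ is optimal among bounds for identical machines that do not depend on $m$. For fixed $m$ we only locate the worst asymptotic ratio of preemptions to jobs between $2m/(m+1)$ and $2$. For $k\ge2$ types we locate it between $2k-1$ and $3k-1$. All our bounds are averages over jobs. This cannot be avoided, since the outer jobs of Section~\ref{se:example} are preempted $b$ times each.

\paragraph{Online Scheduling}
We do not know whether the logarithm in Theorem~\ref{thm:online} is necessary. That theorem bounds preemptions only. The algorithm solves linear programs as it goes, and we make no claim about its running time. Whether the same bound can be reached with scheduling decisions as cheap as those of RUN is also open.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:exchanges}]
Fix a time $t$. The number of objects in each state $i\ge1$ is constant, so equally many transitions at $t$ enter and leave $i$. The total number of objects is constant, so the same holds for state $0$. The transitions at $t$ thus form a directed multigraph without loops in which every in-degree equals the corresponding out-degree. Such a graph is an arc-disjoint union of simple cycles.

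Every transition of a filler enters or leaves state $0$. An exchange of fillers only is therefore a cycle $0\to i\to0$, in which one filler of type $i$ replaces another at some time $t$. Swap the step functions of these two fillers from $t$ on. This removes both transitions and creates none.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Consider an object $o$ with states $i_0,\dots,i_q$ and exchanges $e_1,\dots,e_q$. By \eqref{eq:order}, the indices $h$ with $\tau_{e_h}\le t$ form an initial segment $\{1,\dots,h(t)\}$. Put $x'_o(t)=i_{h(t)}$. This is a right-continuous step function with the same initial and final state as before. For each state $i$,
\[
\ind\{x'_o(t)=i\}=\ind\{i_0=i\}+\sum_{h:\ \tau_{e_h}\le t}\big(\ind\{i_h=i\}-\ind\{i_{h-1}=i\}\big).
\]
Sum this identity over all objects and collect the terms of each exchange. An exchange is a cycle, so its terms cancel. The number of objects in state $i\ge1$ at time $t$ therefore equals its initial value $m_i$.

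For a job $j$ we have $i_0=i_q=0$, so \eqref{eq:window} gives $x'_j=0$ outside $[r_j,d_j)$. Summation by parts and \eqref{eq:work} give
\[
\int s_{x'_j(t),j}\,dt=\sum_{h=1}^{q-1}s_{i_h,j}\,(\tau_{e_{h+1}}-\tau_{e_h})
=\sum_{h=1}^{q}(s_{i_{h-1},j}-s_{i_h,j})\,\tau_{e_h}=p_j .
\]
Hence $x'$ is a filled schedule.

The function $x'_o$ can jump only at the times $\tau_{e_1},\dots,\tau_{e_q}$. It has fewer than $q$ jumps if two of these times coincide. If they are distinct, it has exactly the original $q$ transitions. This proves the last two claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchanges}]
Start from any filled schedule and repeat the following round.
\begin{enumerate}
\item[(a)] Partition the transitions into a set $\EE$ of exchanges. If some exchange involves only fillers, reduce the number of transitions by Lemma~\ref{lem:exchanges} and begin a new round.
\item[(b)] Otherwise every exchange involves a job. By \eqref{eq:order} and \eqref{eq:window}, each $\tau_e$ lies between the release date and the deadline of that job. So $P$ is a nonempty polytope. Take a vertex $\tau$ of $P$ and pass to the schedule that it defines.
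\item[(c)] If an inequality in \eqref{eq:order} binds at $\tau$, begin a new round. Otherwise stop.
\end{enumerate}
Every round but the last reduces the number of transitions, so the procedure stops.

At the final vertex there are $|\EE|$ linearly independent binding constraints. None of them belongs to \eqref{eq:order}. They are therefore among the $2n$ constraints \eqref{eq:window} and the $n$ constraints \eqref{eq:work}, so $|\EE|\le3n$. By Lemma~\ref{lem:shift}, $\EE$ partitions the transitions of the final schedule into exchanges.

For the running time, we may assume $m_i\le n$, because no schedule uses more than $n$ machines of one type. Start from a schedule with polynomially many jumps, and fill it with polynomially many further transitions. There are then polynomially many rounds. In each round $P$ has polynomially many variables and constraints. Its coefficients are $0$, $\pm1$, input numbers, or differences of two speeds, and do not involve the times found in earlier rounds. A vertex therefore has polynomial encoding length and can be found in polynomial time.

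On identical machines each exchange has one transition into state $1$ and one out of it. Each variable thus appears in \eqref{eq:work} at most once with coefficient $+1$ and at most once with coefficient $-1$, and has no other nonzero coefficient there. Such a matrix is totally unimodular, and it remains so when the unit rows of \eqref{eq:window} are added. The final vertex solves a nonsingular square subsystem of these constraints, so it is integral when the data are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the schedule of Proposition~\ref{prop:exchanges}. Every piece begins with a transition into a nonzero state, and a simple cycle contains at most $k$ such transitions. There are thus at most $3kn$ pieces and at most $(3k-1)n$ preemptions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(i) The instance of Section~\ref{se:example} has $n=m+(m+1)b$ jobs and needs $2mb=\frac{2m}{m+1}(n-m)$ preemptions. For $b=m$ we have $n=m^2+2m$, and $2m^2=2n-4m\ge2n-4\sqrt n$.

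(ii) Let machine $i\in\{1,\dots,k\}$ have speed $k+1-i$ for all jobs, and put $b=n-k$. For $\ell=1,\dots,b$ there is a short job with window $[2\ell-1,2\ell)$ and work $k$. It must occupy machine $1$ throughout its window. For $i=1,\dots,k$ there is a long job with window $[0,2b+1)$ and work
\[
(b+1)(k+1-i)+b(k-i).
\]
We claim that long job $i$ runs on machine $i$ outside the short windows and on machine $i+1$ inside them, where machine $k+1$ means not running. Suppose that this holds for the long jobs $1,\dots,i-1$. Then the stated machines are the fastest ones left for job $i$, and using them at all times gives exactly its work. Any other choice on an interval gives less. The claim follows by induction, and the schedule it describes is feasible.

In this schedule each long job $i<k$ is preempted $2b$ times and long job $k$ is preempted $b$ times. The total is $(2k-1)b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
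Consider a vertex of the polytope $\{\rho\in[0,1]^g:\sum_j\rho_j\le q+\varphi\}$. Either it is a $0$--$1$ vector with at most $q$ ones, or it has $q$ ones, one entry $\varphi$, and zeros elsewhere. In both cases it is realized by a fixed assignment of jobs to machines. Write the given rates as a convex combination of vertices and divide the time interval in the same proportions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
At most $N$ jobs are released at any instant. Start the first frame at the first release. End each frame at the first release time before which it contains at least $qN$ releases. A frame then contains $R$ releases, where $qN\le R\le(q+1)N$.

At most $R+N$ windows meet the frame. Cut each of them down to the frame, and give its job the work $u_j$ times the length of the shortened window. This instance is feasible, by \eqref{eq:density} and Lemma~\ref{lem:rates} applied between consecutive endpoints of windows. By Theorem~\ref{thm:main} it has a schedule with at most $3(R+N)\le(3+3/q)R$ pieces, computable in polynomial time.

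Over all frames, job $j$ receives the work $u_j(d_j-r_j)=p_j$ inside its window. Each job has a piece in the frame in which it is released, and its first piece is not a preemption. This leaves at most $2+3/q$ preemptions per released job.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tidy}]
Let $\Phi$ be the budget. It is nonnegative because the group has a plan. It is at most $s$, it has at most $2s$ jumps, and its total variation is at most $2s$. We may assume that the group has a fragment with positive work. Choose an interval $J=[a,b)$ that contains all windows and the intervals of all boxes. Divide it into at most $2s+1$ intervals $I_\ell$ on which $\Phi$ is constant, and let $\varphi_\ell$ be the fractional part of $\Phi$ on $I_\ell$.

We build a scheduling instance whose jobs include the fragments. There is a \emph{main} type with $s$ machines, on which fragments have speed $1$. For each $\ell$ there is a type with a single machine, on which fragments have speed $\varphi_\ell$.

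We close machines by means of \emph{blockers}. A blocker is a job with speed $1$ on one type and speed $0$ on all others, whose work equals the length of its window. It must occupy a machine of that type throughout its window. At most two blockers close the machine of type $\ell$ on $J\setminus I_\ell$. The function $(s-\lfloor\Phi\rfloor)\ind_J$ is a nonnegative integer step function with total variation $O(s)$, so it is a sum of $O(s)$ indicators of intervals. One blocker for each of these intervals leaves exactly $\lfloor\Phi(t)\rfloor$ main machines open at each $t\in J$. The instance has $O(s)$ jobs in all.

The instance is feasible. To see this, cut $J$ at the endpoints of all windows and at the jumps of $\Phi$ and of the given rates, and apply Lemma~\ref{lem:rates} on each part. By Proposition~\ref{prop:exchanges} it has a filled schedule with $O(s)$ exchanges.

Let $\rho_f(t)$ be the speed at which fragment $f$ is processed at time $t$ in this schedule. On $I_\ell$, at most $\lfloor\Phi\rfloor$ fragments have rate $1$, at most one further fragment has rate $\varphi_\ell$, and the others have rate $0$. So $\rho$ is a tidy plan.

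Every segment begins with a transition of its fragment. Just before any given time a fragment can be in only three states: state $0$, the main type, and the one single-machine type that is then open. An exchange leaves each state at most once, so it contains at most three transitions of fragments. Hence there are $O(s)$ segments.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:horizon}]
Number the outstanding jobs in order of nondecreasing deadline. Choose a finite grid that starts at $t_0$, contains all later deadlines of released jobs and ends at the last of them. Choose it so fine that each cell is shorter than the outstanding work of every outstanding job. Number the cells from left to right.

The function $U$ is constant on each cell. Averaging the given plan over cells therefore gives a plan with constant rates $\rho_{j\ell}$ on each cell $\ell$. Such plans form a polytope. Choose one that maximizes $\sum_{j,\ell}j\,\ell\,w_{j\ell}$, where $w_{j\ell}$ is the work planned for job $j$ in cell $\ell$. It has the following property for jobs $a<b$ and cells $\ell<\ell'$:
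\begin{equation}\label{eq:swap}
\rho_{b\ell}>0,\quad \rho_{a\ell}<1,\quad \rho_{a\ell'}>0\qquad\Longrightarrow\qquad\rho_{b\ell'}=1 .
\end{equation}
Otherwise we could move a small amount $\varepsilon$ of the work of $a$ from $\ell'$ to $\ell$, and the same amount of the work of $b$ from $\ell$ to $\ell'$. This respects the windows, because both start at $t_0$ and $d_a\le d_b$. It leaves the total in each cell unchanged and raises the objective by $\varepsilon(b-a)(\ell'-\ell)>0$.

Say that a job \emph{straddles} a grid point if it has work planned on both sides. We claim that at most $K$ jobs straddle any grid point. Suppose that the set $S$ of straddling jobs is larger, and repeat the following step $m$ times. Take the job $b\in S$ with the largest number, and a cell before the grid point in which $b$ has positive rate. Delete from $S$ the job $b$ and all jobs with rate $1$ in that cell. Since $U\le m$, each step deletes at most $m+1$ jobs, so some job $a$ survives. Take a cell after the grid point in which $a$ has positive rate. By \eqref{eq:swap}, all $m$ chosen jobs have rate $1$ in that cell. The total rate there exceeds $m$, which is a contradiction.

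For a grid point $t$, let $c(t)$ be the number of outstanding jobs with no work planned after $t$, plus the number of released jobs with deadline in $(t_0,t]$. Note that $c(t_0)=0$. Let $H$ be the first grid point with $c(H)\ge K$, and put $H=\infty$ if there is none. Then (ii) holds.

If $H=\infty$, there are fewer than $K$ outstanding jobs, and $U$ is a sum of fewer than $K$ boxes on $[t_0,\infty)$. Now let $H<\infty$, and let $H^-$ be the preceding grid point, so that $c(H^-)<K$. A job with work before $H$ has no work after $H^-$, or straddles $H^-$, or has its first work in $[H^-,H)$. In the last case it straddles $H$, because the cell is too short to hold all its work. So at most $3K$ jobs have work before $H$.

On $[t_0,H)$, the function $U$ is the sum of fewer than $K$ boxes for the jobs with deadline at most $H^-$, and a constant that is at most $m$. The constant is a sum of at most $m$ boxes. The size of the group is thus at most $4K+m\le5K$.

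In both cases we can alternatively use one fragment and one box for each released job, which gives size at most $2n$. Taking the smaller representation proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
We first check that the algorithm is correct and then count segments.

\emph{Step 1: Deadlines are met.}
Every operation preserves the following facts. The fragments of a job have disjoint windows inside its window and carry all of its work that has not yet been planned for the past. Every group has a plan. The budgets sum to $U$ from the current time on. In particular, adding the rates of the fragments of each job gives the plan needed in Lemma~\ref{lem:horizon} at the start of an epoch.

Removing segments from a tidy plan leaves it tidy. The transfers ensure that no background rate is fractional at the current time. The dormant group has no positive rate before the epoch ends, and the foreground plan is tidy. Hence at most one current rate is fractional. The current rates sum to at most $U\le m$, so at most $m$ of them are positive. The algorithm can thus run all the corresponding jobs. Each job is processed at least as fast as planned until it is finished, and so it meets its deadline.

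Every plan that is executed comes from Lemma~\ref{lem:tidy}, possibly with some segments removed. Each segment accounts for at most one piece of the actual schedule. It therefore suffices to bound the total number of segments produced by all applications of Lemma~\ref{lem:tidy}.

\emph{Step 2: The foreground has size $O(L)$.}
The ranks that occur are $0,\dots,L-1$, so there are at most $L+1$ background groups. During a batch their plans change only by the removal of segments.

Consider the segments transferred during the current batch that have not yet expired, just after a transfer at time $t$. At most $L+1$ of them contain $t$, because each background plan was tidy at the start of the batch. Segments are transferred in order of starting time, and a further transfer occurs only when the first remaining one begins. So all segments from earlier transfers of the batch have begun by time $t$, and at most $L$ transferred segments begin after $t$. Between transfers the count cannot rise. There are thus at most $2L+1$ unexpired transferred segments at any time.

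The foreground consists of one fragment and one box for each of these segments and for each of at most $L$ arrivals. Its size is at most $2(3L+1)$.

\emph{Step 3: A new group of rank $i$ has size $O(2^iL)$.}
Transferring a segment adds at most one fragment and one box to its background group. Once the segment has expired, so have that box and the part of the fragment before the segment. By Step 2, the total size of any set of background groups at the end of a batch exceeds its size at the start of the batch by at most $2(2L+1)$.

A new group of rank $i$ is the union of the foreground groups of the last $2^i$ batches, as modified by transfers during these batches. Its size is therefore at most $2^i\big(2(3L+1)+2(2L+1)\big)$.

Different groups of rank $i$ come from disjoint sets of batches, so at most $n/(2^iL)$ of them are ever formed. Tidying them produces $O(n)$ segments for each rank, and $O(nL)$ segments in total.

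\emph{Step 4: The bases produce $O(n)$ segments.}
An epoch that ends with its $2^L$-th batch contains at least $K$ arrivals. If an epoch ends at its horizon, then by Lemma~\ref{lem:horizon}(ii) it contains at least $K$ events of two kinds: a job runs out of planned work, or the deadline of a job passes. Each kind of event happens only once for each job. Hence at most $3n/K$ epochs come to an end. By Lemma~\ref{lem:horizon}(i), the base of each of them has size at most $5K$, and the base of the last epoch has size at most $2n$. Tidying all bases produces $O(n)$ segments.

\emph{Step 5: The foreground produces $O(nL)$ segments.}
The foreground is tidied once for each arrival and once for each transfer. There are $O(n)$ transfers at the start of an epoch or the end of a batch. Any other transfer is caused by a fractional background segment that the preceding transfer left behind, so the preceding transfer moved at least $L$ segments. Each background segment is moved at most once, and there are $O(nL)$ of them by Steps 3 and 4. So there are $O(n)$ transfers in all. By Step 2, each tidying of the foreground produces $O(L)$ segments.

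Altogether there are $O(nL)$ segments, and $L=O(\log(2m))$.
\end{proof}

\end{document}
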